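\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\calL}{\mathcal L}
\newcommand{\calS}{\mathcal S}
\newcommand{\Uu}{\mathcal U}
\newcommand{\Oo}{\mathcal O}
\newcommand{\M}{\mathfrak M}
\newcommand{\D}{\mathfrak D}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\LL}{\mathbb L}
\newcommand{\acl}{\mathrm{acl}}
\newcommand{\dcl}{\mathrm{dcl}}
\newcommand{\Tan}{\mathrm{Tan}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\con}{\mathrm{con}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\cl}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[The number of sorts for analytic imaginaries]{The number of sorts needed for imaginaries in valued fields with analytic structure}
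\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that to eliminate imaginaries in an algebraically closed, $p$-adically closed or real closed valued field with its full analytic structure, one needs as many sorts as there are power series. This remains true if all sorts of dimension below a given bound, and all homogeneous spaces of interpretable groups, are allowed for free. The algebraically closed field may have any characteristic. In particular, a question of Haskell, Hrushovski and Macpherson has a negative answer. We also remove the hypothesis of polynomial boundedness from their theorem on real closed valued fields.
\end{abstract}
\maketitle

\section{Introduction}

In the algebraic language, the imaginaries of a valued field can often be listed. The countably many `geometric' sorts, namely the field $K$, the spaces $S_n$ of lattices $\Lambda\subset K^n$, and the spaces $T_n$ of elements of the reductions $\Lambda/\M\Lambda$, suffice for algebraically closed \cite{HHM06}, real closed \cite{Me} and $p$-adically closed \cite{HMR} valued fields. There are now relative versions for large classes of henselian fields \cite{HR,RV}. Haskell, Hrushovski and Macpherson \cite{HHM} discovered that this picture does not survive the addition of restricted analytic functions: in characteristic zero, a torsor of the graph of exponentiation has no geometric code. Castle and Hasson \cite[Remark 4.5]{CH} note, in the real closed case, that the argument appears to apply to any further sorts of dimension zero. The example is a coset of a definable group, and it was left open in \cite{HHM} whether a few more sorts, or else the coset spaces $\mathrm{GL}_n/H$, would restore elimination of imaginaries. We show that neither does, and determine exactly how many sorts are needed.

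We consider three settings, each with a standard field $K_0$, a language $\calL$ and a complete theory $T$.
\begin{enumerate}
\item[(A)] $K_0$ is an algebraically closed field \emph{of any characteristic}, complete for a non-trivial valuation of rank one. The language of valued fields is expanded by the separated power series of Lipshitz \cite{L}, and $T$ is the theory of $K_0$.
\item[(B)] $K_0=\Q_p$, the language of valued fields is expanded by the restricted power series of \cite{DvdD}, and $T$ is the theory of $K_0$.
\item[(C)] $K_0=\R$, and $T$ is the theory of a non-archimedean elementary extension of $\R_{\an}$ with a proper convex valuation ring \cite{DL}.
\end{enumerate}
In each case the elements of $K_0$ are $\emptyset$-definable, and by completeness $|\calL|=|K_0|^{\aleph_0}=|K_0|$. We call this cardinal $\kappa$. For $\mathbb C_p$, $\Q_p$ and $\R$ it is $2^{\aleph_0}$.

By a \emph{sort} we mean any $\emptyset$-interpretable set. Interpretable sets have a dimension, recalled in Section 2; the field has dimension $1$, and the other geometric sorts have dimension $0$. Say that a sort $Y$ is \emph{almost coded} over $A$ in a collection of $A$-interpretable sets if each element of $Y$, in a saturated model, is interalgebraic over $A$ with a finite tuple of elements of those sets. This is weaker than the existence of an $A$-definable embedding of $Y$ in a product of them, the notion used in \cite{HHM}. We prove

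\begin{theorem}\label{main}
Let $T$ be as in {\rm (A)}, {\rm (B)} or {\rm (C)}, let $\calS$ be a set of fewer than $\kappa$ sorts, and let $d\in\mathbb N$. There is a sort $Y$ which is not almost coded, over any parameter set $A$, in the collection consisting of
\begin{enumerate}
\item[(i)] the sorts in $\calS$,
\item[(ii)] all $A$-interpretable sets of dimension at most $d$, and
\item[(iii)] all $A$-interpretable sets with a transitive interpretable action of an interpretable group.
\end{enumerate}
\end{theorem}

Theorems 1.1 and 1.3 of \cite{HHM} follow on taking for $\calS$ the geometric sorts. There are only $\kappa$ sorts altogether, so the bound is optimal.

\begin{corollary}
The least number of sorts in which $T$ eliminates imaginaries is $\kappa$. Any set of sorts in which it does so has, for every $d$, exactly $\kappa$ members of dimension greater than $d$. Not every imaginary is coded in sorts $\mathrm{GL}_n/H$ with $H$ definable, so \cite[Question 1.5]{HHM} has a negative answer.
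\end{corollary}

In characteristic zero, $Y$ is the space of orbits of an analytic vector field whose eigenvalues depend on a parameter $s$. The field has a formal linearisation, with poles at infinitely many resonant values of $s$. This is the mechanism of Poincar\'e's non-integrability theorem. If $Y$ were coded in sorts defined from few power series, then differentiating with respect to the \emph{coefficients} of the vector field would remove some of these poles. In positive characteristic we use additive power series, and automorphisms in place of derivations.

The imaginary in \cite{HHM} has positive dimension, whereas the sorts whose points one counts in applications such as \cite{HMR} have dimension zero. These are no better behaved.

\begin{theorem}\label{zero}
Let $T$ be as in {\rm (A)}, {\rm (B)} or {\rm (C)}, and let $\calS$ consist of the field sort and fewer than $\kappa$ sorts of dimension $0$. Then some sort of dimension $0$ is not almost coded in $\calS$ over any parameter set.
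\end{theorem}

Finally, let $\bar\R$ be any o-minimal expansion of the real field, and let $T_{\con}$ be the theory of a non-archimedean elementary extension of $\bar\R$ with a predicate for the convex hull of $\R$. Theorem 1.2 of \cite{HHM} says that the geometric sorts do not suffice for $T_{\con}$ if $\bar\R$ defines restricted exponentiation and is polynomially bounded. We strengthen the conclusion under the second hypothesis, and also remove that hypothesis.

\begin{theorem}\label{omin}
Suppose that $\bar\R$ defines $\exp|_{[0,1]}$.

(i) If $\bar\R$ is polynomially bounded, then for each $d$ some sort of $T_{\con}$ is not almost coded, over any parameter set, in the sets (ii) and (iii) of Theorem~\ref{main}.

(ii) Whether or not $\bar\R$ is polynomially bounded, some sort of $T_{\con}$ is not almost coded in the geometric sorts over any parameter set.
\end{theorem}

In Section 2 we reduce Theorem~\ref{main} to a proposition, which is proved in Section 3 in characteristic zero and in Section 4 in positive characteristic. Theorems~\ref{zero} and \ref{omin} are proved in Sections 5 and 6. Our argument in the presence of unrestricted exponentiation is specific to the geometric sorts, and leaves the following open.

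\begin{question}\rm
For $\bar\R=\R_{\an,\exp}$, does $T_{\con}$ eliminate imaginaries in some countable set of sorts?
\end{question}

\noindent
{\em Conventions and Notation.}

We work in a monster model $\Uu$, with field $K$, valuation $v$, valuation ring $\Oo$ and maximal ideal $\M$. The operators $\acl$ and $\dcl$ include imaginaries, and $\cl A:=\acl(A)\cap K$. A \emph{real tuple} is a finite tuple from $K$. Independence and bases refer to $\acl$. We write $|\cdot|$ for the absolute value in ordered fields, and for the multiplicative valuation otherwise. An element $t$ is \emph{infinitesimal over} a field $B$ if $|t|<|b|$ for all $b\in B^\times$.

A \emph{sublanguage} $\calL_0\subseteq\calL$ always contains the language of (ordered) valued fields. An \emph{$\calL_0$-imaginary} is an element of a sort defined in $\calL_0$ without parameters. Model-theoretic notions refer to $\calL$ unless another language is indicated.

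\section{Reduction of Theorem~\ref{main}.}

We begin with the known results which we use.

\begin{fact}\label{tame}
The theory $T$ is $C$-minimal, $P$-minimal or weakly o-minimal, in cases {\rm (A)}, {\rm (B)}, {\rm (C)} respectively. Algebraic closure has the exchange property on $K$, and a definable subset of $K^m$ has dimension $m$ if and only if it has interior. In characteristic zero, a definable function on $K^m$ is $C^2$ (in the strict sense, in cases {\rm (A)} and {\rm (B)}) off a set of dimension less than $m$.
\end{fact}

For minimality see \cite{LR98,DHM,DL}. For exchange see \cite[2.2, 3.1, 4.1]{HHM}, and \cite{J2} for case (A) in any characteristic. For smoothness see \cite{DvdD,LR05}.

By Gagelman \cite{G} (see also \cite[Section 2]{J1}), exchange holds over imaginary parameters, and dimension extends to imaginaries by
$$\dim(e/A)=\dim(w/A)-\dim(w/A,e),$$
where $w$ is any real tuple with $e\in\acl(A,w)$. It is additive and has the extension property. A real tuple has dimension $0$ over $A$ only if it is algebraic over $A$. The dimension of an $A$-interpretable set is the maximum dimension over $A$ of its elements. All this applies also to the reduct to a sublanguage, and the dimension of a set is the same in any language in which it is defined.

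In case (C), the models of $T$ are the models of $\mathrm{Th}(\R_{\an})$ with a proper convex valuation ring, every extension of models is elementary, and $\cl A$ may be computed without the valuation \cite{DL}. In that case the next statement is to be read without the valuation. When $B\models T$, we give an ordered extension of $B$ the convex hull of $\Oo(B)$ as its valuation ring.

\begin{fact}\label{models}
(i) A relatively algebraically closed subfield of $K$ which is closed under the analytic functions is an elementary submodel. In case {\rm (A)}, if a subfield is closed under the analytic functions, so is its field-theoretic algebraic closure.

(ii) Let $B$ be a model and $\Delta$ a divisible ordered abelian group. Make the Hahn field $B((t^\Delta))$ a valued or ordered extension of $B$, with $t^\gamma$ infinitesimal over $B$ for $\gamma>0$. Interpret each analytic function on its domain by Taylor's formula
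$$f(a+u)=\sum_\alpha f^{[\alpha]}(a)u^\alpha\qquad(a\in B^m,\ u\text{ infinitesimal over }B),$$
where the $f^{[\alpha]}$ are the Hasse derivatives. Then $B\preceq B((t^\Delta))$.

(iii) The conditions that $t$ is non-zero, infinitesimal over the model $B$, and an $m^{th}$ power for every $m$, determine a complete type over $B$.
\end{fact}

The fields in (i) and (ii) are algebraically, $p$-adically or real closed and carry an analytic structure. Quantifier elimination holds uniformly for such fields: see \cite{DMM}, \cite{LR05} and \cite[Theorems 4.5.15 and 6.3.7]{CL}. The last sentence of (i) is \cite[Theorem 4.5.11]{CL}. Part (iii) holds because definable subsets of the line are semi-algebraic.

Call a sublanguage $\calL_0$ \emph{admissible} if it is closed under Hasse derivatives, and every relatively algebraically closed subfield of $K$ which is closed under the functions of $\calL_0$ is algebraically closed in $K$ in the sense of $\calL_0$. By Fact~\ref{models}(i), $\calL$ is admissible.

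\begin{lemma}\label{admissible}
Let $\calL_0$ be a sublanguage with $|\calL_0|<\kappa$.

(i) $\calL_0$ is contained in an admissible sublanguage of cardinality less than $\kappa$.

(ii) There is an infinite $\calL_0$-independent sequence $(a_j)$ in $K_0$ with $|a_j|\leq1$ and $a_j\to0$.
\end{lemma}

\begin{proof}
(i) By Fact~\ref{models}(i), each element of $\cl a$ is obtained from $a$ in finitely many steps, using field operations, analytic functions and roots of non-zero polynomials. Given a formula defining a family of finite sets, compactness shows that finitely many function symbols suffice to obtain the elements of each set from its parameter. Adjoin these for every such $\calL_0$-formula, close under Hasse derivatives, and repeat $\omega$ times.

(ii) Each neighbourhood of $0$ in $K_0$ has cardinality $\kappa$, and the $\calL_0$-algebraic closure of a finite set is smaller.
\end{proof}

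\begin{proposition}\label{key}
Let $\calL_0$ be a sublanguage with $|\calL_0|<\kappa$, and let $n\geq1$. There is a sort $Y$ with the following property. For every small model $M$ there are $e\in Y$ and a real tuple $c=(s,x,y)$, independent over $M$, with $s$ non-empty and $y$ a single element, such that $e\in\dcl(c)$, $y\in\acl(s,x,e)$, and every imaginary $e'$ satisfying
\begin{equation}\label{sees}
e'\in\acl(M,e)\quad\text{and}\quad y\in\acl(M,s,x,e')
\end{equation}
has the following properties:

(a) $e'$ is not an $\calL_0$-imaginary;

(b) $\dim(e'/M)\geq n$;

(c) $s\in\acl(e')$.
\end{proposition}

It is important that no parameters from $M$ occur in (c).

\medskip
\noindent
{\bf Proof of Theorem~\ref{main}, assuming Proposition~\ref{key}.}
Choose $\calL_0$ of cardinality less than $\kappa$ in which the sorts of $\calS$ are defined, put $n=d+1$, and let $Y$ be given by the proposition. Suppose that $Y$ is almost coded over $A$. Let $M_0$ be a small model with $A\subseteq\dcl(M_0)$, let $M\succeq M_0$ be $|M_0|^+$-saturated, and take $e$ and $c$ for $M$. Then $e$ is interalgebraic over $A$ with a tuple $(e_1,\ldots,e_r)$ from the sets (i)--(iii).

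Put $B=M\cup\{s,x\}$. As $y\in\acl(B,e_1,\ldots,e_r)\setminus\acl(B)$, some $e'=e_i$ has $\dim(e'/B)\geq1$. Since $e'\in\acl(B,y)$, additivity gives $y\in\acl(B,e')$. So $e'$ satisfies (\ref{sees}). By (a) and (b), it lies in a set $X$ of kind (iii). As $M_0$ is a model, we may suppose that the group $G$ and its transitive action on $X$ are defined over $M_0$.

Choose $h\in G(M)$ with $\dim(h/M_0)=\dim G$, and put $e''=he'$. As $c$ is independent over $M$, we have $\dim(h/M_0,c)=\dim G$. Now $e'\in\acl(M_0,c)$, and the set of elements of $G$ taking $e'$ to $e''$ has dimension $\dim G-\dim X$. Hence
$$\dim(e''/M_0,c)\geq\dim X\geq\dim(e''/M_0).$$
By symmetry, $c$ is independent over $M_0,e''$, so $s\notin\acl(e'')$. But $e''$ is interdefinable with $e'$ over $M$, so it too satisfies (\ref{sees}). This contradicts (c). \hfill$\Box$

\section{The characteristic zero case.}

In this section $K$ has characteristic zero, and we treat (A), (B) and (C) together. We first explain what it means for a derivation to fix an imaginary. Derivations compatible with the definable functions are a familiar tool; for the o-minimal case see Fornasiero and Kaplan \cite{FK}. In the next two lemmas, all notions refer to a fixed sublanguage $\calL'$, possibly $\calL$ itself.

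Given a real tuple $w$ and a set $A$ of imaginaries, choose an $A$-definable set containing $w$, of dimension $\dim(w/A)$. By generic smoothness, near $w$ this set is the graph of a $C^2$ function of any coordinates which form a basis of $w$ over $A$, and its germ at $w$ does not depend on the choice. Let $\Tan(w/A)$ be its tangent space at $w$. This space is definable over $A,w$, and is unchanged if $A$ is enlarged without lowering $\dim(w/A)$. If $a$ is a subtuple of $w$, then $\Tan(w/A)$ projects onto $\Tan(a/A)$.

Let $F=\cl F$. An \emph{$\calL'$-derivation} of $F$ is a map $\delta:F\to F$ with $\delta w\in\Tan(w/\emptyset)$ for every tuple $w$ from $F$. Such a map is a derivation, and obeys the chain rule for each analytic function of $\calL'$ at each point of its domain. Every $\calL$-derivation is an $\calL'$-derivation.

\begin{lemma}\label{der}
(i) Any map from a basis of $F$ to $F$ extends uniquely to an $\calL'$-derivation of $F$. The $\calL'$-derivations form an $F$-vector space closed under the Lie bracket, and each extends to $K$.

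(ii) For real tuples $u,w$, the space $\Tan(w/u)$ is the set of $\delta w$, as $\delta$ ranges over the $\calL'$-derivations of $K$ with $\delta u=0$.

(iii) If $\calL'$ is admissible, any derivation of $F$ which obeys the chain rule for the analytic functions of $\calL'$ is an $\calL'$-derivation.
\end{lemma}

\begin{proof}
(i) Let $a\in\cl b$, with $b$ a finite part of the basis. Then $a=h(b)$ for a $C^2$ germ $h$ as above, whose partial derivatives $h_i(b)$ lie in $\cl b$. We must put $\delta a=\sum h_i(b)\delta b_i$. This does not depend on $b$. It defines an $\calL'$-derivation, since the germ attached to a tuple consists of the germs attached to its coordinates. The bracket of two such maps satisfies the same formula, by the symmetry of second derivatives.

(ii) Extend a basis of $u$ to a basis of $(u,w)$ and use the formula in (i).

(iii) Compare the derivation with the $\calL'$-derivation which has the same values on a basis. They agree on a relatively algebraically closed subfield closed under the functions of $\calL'$, hence on $F$.
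\end{proof}

\begin{lemma}\label{fix}
Let $\D$ be the space of $\calL'$-derivations of $K$, and let $e$ be an imaginary. The subspace
$$\D_e:=\{\delta\in\D:\delta w\in\Tan(w/e)\}$$
is the same for all real tuples $w$ with $e\in\acl(w)$. Moreover, the following hold.

(i) $\D_e$ is closed under the Lie bracket and has codimension $\dim(e)$.

(ii) $\D_{(e,e')}=\D_e\cap\D_{e'}$, and if $e'\in\acl(e)$ then $\D_e\subseteq\D_{e'}$.

(iii) An $\calL$-derivation lies in $\D_e$ if and only if it lies in the corresponding space computed in $\calL$.
\end{lemma}

\begin{proof}
Write $\D(w)$ for the displayed space, and $\D^u=\{\delta:\delta u=0\}$. Let $\mathfrak E$ be the sum of the $\D^u$ over all real tuples $u$ with $e\in\acl(u)$. If two such tuples $u,w$ are independent over $e$, then $\Tan(w/e)=\Tan(w/u)$, so $\D(w)=\D^u+\D^w$ by Lemma~\ref{der}(ii). Each $\D^u$ has finite codimension, so $\mathfrak E$ is a finite sum $\D^{u_1}+\cdots+\D^{u_l}$. Thus $\D(w)=\mathfrak E$ whenever $w$ is independent from the $u_i$ over $e$. Every $w$ has a conjugate over $e$ with this property, and $\mathfrak E$ is invariant under automorphisms fixing $e$. So $\D(w)=\mathfrak E$ for all $w$.

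(i) The space $\Tan(w/e)$ is cut out by linear forms $\ell$ with coefficients in $\cl w$. For $\delta\in\D^w$ and $\xi\in\D_e$ we have $\ell([\delta,\xi]w)=\ell(\delta\xi w)=\delta(\ell(\xi w))=0$. So $[\D^w,\D_e]\subseteq\D_e$, and $\D_e$ is the sum of the $\D^w$. The map $\delta\mapsto\delta w$ identifies $\D/\D_e$ with $\Tan(w/\emptyset)/\Tan(w/e)$, which has dimension $\dim(e)$.

(ii) For the equality, use a point of the product of the two equivalence classes which is generic over $(e,e')$. The inclusion is clear from the definition of $\mathfrak E$.

(iii) Use a point $w$ of the equivalence class which is generic over $e$ in the sense of $\calL$. In either language, $\Tan(w/e)$ is the tangent space of the class at $w$.
\end{proof}

If $F=\cl F$ contains such a tuple $w$, we say that an $\calL'$-derivation $\delta$ of $F$ \emph{fixes} $e$ if $\delta w\in\Tan(w/e)$; equivalently, if its extensions to $K$ lie in $\D_e$. For real $e$ this just means $\delta e=0$.

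\begin{lemma}\label{move}
Let $F=\cl F$, $e\in\acl(F)$, and let $a=(a_1,\ldots,a_l)$ be a tuple from $F$ with $a_1\notin\acl(e)$. There is an $\calL$-derivation $\xi$ of $F$ which fixes $e$, with $\xi a_1=1$ and $\xi a\in\dcl(a,e)$.
\end{lemma}

\begin{proof}
The first vector of the reduced echelon basis of $\Tan(a/e)$ has first coordinate $1$, and lies in $\dcl(a,e)$. Extend $a$ to a tuple $w$ from $F$ with $e\in\acl(w)$, and lift this vector to a vector of $\Tan(w/e)$ with coordinates in $F$. The lift lies in $\Tan(w/\emptyset)$, so has the form $\xi w$ by Lemma~\ref{der}(i).
\end{proof}

We now define the sort $Y$. In cases (A) and (B), let $\varpi\neq0$ lie in the maximal ideal of $K_0$, with $\varpi=p^2$ if the residue characteristic is $p>0$. In case (C) let $\varpi=1/2$. Let $J$ be the set of positive integers $q$ with $v(q)=0$. By Lemma~\ref{admissible} we may suppose that $\calL_0$ is admissible and names $\varpi$, and choose $\calL_0$-independent elements $a_1,a_2,\ldots$ of $K_0$ with $|a_j|\leq1$. Let $s,y$ be single variables and $x=(x_0,\ldots,x_n)$, and put
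$$g(x)=\sum_{i=1}^n\sum_{j\geq1}\sum_{q\in J}\varpi^{jq}a_j\,(x_{i-1}x_i^q)^j .$$
This is one of the analytic functions of $\calL$. Write $D_i=x_i\,\partial/\partial x_i$ and $D_y=y\,\partial/\partial y$, and consider the vector field
\begin{equation}\label{field}
\partial=D_0+sD_1+\cdots+s^nD_n+\bigl(s^{n+1}+g(x)\bigr)D_y .
\end{equation}

In cases (A) and (B), the elements $\varpi^m/m!$ are integral and tend to $0$. So $\exp(\varpi t\partial)$ takes the coordinate functions to restricted power series in $s,x,y,t$ with integral coefficients, and the flow of $\partial$ is a definable action of $(\varpi\Oo,+)$ on $X:=\Oo^{n+3}$. In case (C) the flow is analytic near the compact set where $s\in[-1,1]$ and $x,y$ and the time vanish. So it gives a definable action of $(\M,+)$ on $X:=[-1,1]\times\M^{n+2}$. In all cases, let $Y$ be the set of orbits. The flow at time $t$ multiplies $x_0$ by $\exp(t)$, so on an orbit with $x_0\neq0$ the coordinate $x_0$ determines the point.

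Next we describe the formal linearisation of $\partial$. Let $\F_0=K_0((\epsilon^\Q))$, and let $V\subset\F_0$ be the valuation ring of series with no negative exponents. Put
$$\F=\F_0((x_0^\Q))\cdots((x_n^\Q))((y^\Q))=\F_0((z^\Delta)),$$
where $z=(x,y)$ and $\Delta=\Q^{n+2}$ is ordered lexicographically. Let $\ord:\F^\times\to\Delta$ be the $z$-adic valuation, and let $R=V((z^\Delta))$ be the subring of series with all coefficients in $V$. By Taylor's formula $V$, and hence $R$, is closed under the analytic functions.

The operators $D_i$ and $D_y$ act termwise on $\F$ and kill $\F_0$. For $j\geq1$ choose an $\calL_0$-derivation $\delta_j$ of $K_0$ with $\delta_ja_j=1$ and $\delta_ja_l=0$ for $l\neq j$, and let it act on $\F_0$ and $\F$ through the coefficients in $K_0$. By Taylor's formula and Lemma~\ref{der}(iii), $D_i$ and $D_y$ are $\calL$-derivations of $\F$, and the $\delta_j$ are $\calL_0$-derivations. All of them preserve $R$.

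For $q\in J$ put $s=-1/q+\epsilon$. Then (\ref{field}) defines an $\calL$-derivation $\partial$ of $\F$, and
$$\partial z^\alpha=(\lambda_\alpha+\alpha_{n+1}g)z^\alpha,\qquad\text{where }\lambda_\alpha=\sum_{i=0}^{n+1}\alpha_is^i .$$
As $s$ is transcendental over $\Q$, we have $\lambda_\alpha\neq0$ for $\alpha\neq0$. Also $\ord(g)>0$. So if $u\notin\F_0$, then $\ord(\partial u)$ is the least non-zero exponent occurring in $u$. Thus
\begin{equation}\label{kernel}
\ker\partial=\F_0\quad\text{and}\quad1\notin\partial\F .
\end{equation}
Writing $g=\sum g_\alpha z^\alpha$, put $\Phi=\sum g_\alpha\lambda_\alpha^{-1}z^\alpha$. Then $\partial\Phi=g$. For our chosen $q$,
\begin{equation}\label{pole}
\text{the coefficient of }(x_{i-1}x_i^q)^j\text{ in }\Phi\text{ is }\ \frac{\varpi^{jq}a_j}{jq\,s^{i-1}\,\epsilon}.
\end{equation}
If $\delta$ is one of $D_1,\ldots,D_n,\delta_1,\delta_2,\ldots$, put $\delta^\natural=\delta+\delta(\Phi)D_y$. We have $[\delta,\partial]=\delta(g)D_y$. Also $\partial(\delta\Phi)=\delta g$, since $\Phi$ does not involve $y$. Hence
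\begin{equation}\label{commute}
[D_y,\partial]=0\quad\text{and}\quad[\delta^\natural,\partial]=0 .
\end{equation}

Now let the small model $M$ be given. Regard all the above objects, including the coefficient map $\F\times\Delta\to\F_0$ and the dependence on $q\in J$, as one many-sorted structure. Take an $|M|^+$-saturated elementary extension, indicated by $*$. We may suppose that $M\preceq K_0^*\preceq\F_0^*\preceq\F^*\preceq\Uu$. (In case (C), first embed $M$ without its valuation, and then use the convex hull of $\Oo(M)$.) Fix $q\in J^*\setminus M$, and let $s$, $\partial$ and $\Phi$ refer to this $q$. By transfer, (\ref{kernel})--(\ref{commute}) hold in $\F^*$, and the extended operators are again $\calL$- or $\calL_0$-derivations. The point $c=(s,x,y)$ lies in $X$ and is independent over $M$. Let $e\in Y$ be its orbit, and put $N=\cl{M,c}$.

In contrast to (\ref{pole}), elements of $N$ have no poles in $\epsilon$.

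\begin{lemma}\label{regular}
$N\subseteq R^*$.
\end{lemma}

\begin{proof}
Put $C=\cl{M,s}\subseteq\F_0^*$. Any $b\in C$ lies in the fibre over $s$ of an $M$-definable subset of $K^2$ with finite fibres. As $-1/q\notin M$, the symmetric functions of the fibres are continuous at $-1/q$. So the fibres are bounded near $-1/q$, with a bound and a radius in $K_0^*$. As $\epsilon$ is infinitesimal over $K_0^*$, the element $b$ is bounded by an element of $K_0^*$. Thus $C\subseteq V^*$.

By Fact~\ref{models}(ii) and (iii), applied to one variable at a time, the family $(z^\alpha)_{\alpha\in\Delta}$ has the same type over $C$ in $\F^*$ as in $C((z^\Delta))$. So each $u\in N^\times$ has the form $bz^\alpha(1+\eta)$, where $b\in C^\times$, $\alpha\in\Delta$, and $|\eta|\leq|z^\beta|$ for some positive $\beta\in\Delta$. In particular $\ord(\eta)>0$, and $(N,\ord)$ is an immediate extension of $C(z^\Delta)$.

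Let $N'=N\cap R^*$. This ring contains $C$ and $z^\Delta$, and is closed under the analytic functions. If $u$ as above lies in $N'$ then so does $\eta$, and $1+\eta$ is a unit of $R^*$, by transfer of the geometric series. So $N'$ is a field. Suppose that $\eta_2,\ldots,\eta_m\in N'$ have positive order. Then $1+Z+\eta_2Z^2+\cdots+\eta_mZ^m$ has a root of order $0$ in $R^*$, since in $R$ such a root is given by a power series in the $\eta_i$ with integer coefficients. The root is algebraic over $N$, so lies in $N'$. Thus $(N',\ord)$ is henselian. Its residue characteristic is zero, so it has no proper immediate algebraic extension, and it is relatively algebraically closed in $N$. By Fact~\ref{models}(i), $N'$ is a model. It contains $M$ and $c$, so equals $N$.
\end{proof}

\noindent
{\bf Proof of Proposition~\ref{key} in characteristic zero.}
Clearly $e\in\dcl(c)$ and $y\in\dcl(s,x,e)$. The orbit of $c$ is a curve, so $\dim(e)<\dim(c)$, and $\Tan(c/e)$ is the tangent line of the orbit. Hence $\partial$ fixes $e$. It also kills $M$. Let $e'$ satisfy (\ref{sees}). By Lemma~\ref{fix}(ii), $\partial$ fixes $e'$. On the other hand $D_y$ does not fix $e'$, since it kills $M,s,x$ but not $y$.

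\medskip

{\em Claim.} Let $\zeta_1,\ldots,\zeta_r$ be $D_1,\ldots,D_n$; or, if $e'$ is an $\calL_0$-imaginary, let them be $\delta_1,\ldots,\delta_r$ for any $r$. Then no non-trivial $\F^*$-linear combination of $D_y,\zeta_1^\natural,\ldots,\zeta_r^\natural$ fixes $e'$.

{\em Proof of Claim.} In the second case we work with $\calL_0$-derivations, as Lemma~\ref{fix}(iii) allows. Suppose that $\nu D_y+\sum\mu_j\zeta_j^\natural$ fixes $e'$, with one coefficient equal to $1$ and as few non-zero coefficients as possible. By (\ref{commute}), the bracket of $\partial$ with this derivation is $\partial(\nu)D_y+\sum\partial(\mu_j)\zeta_j^\natural$. It fixes $e'$ by Lemma~\ref{fix}(i), so by minimality its coefficients vanish. By (\ref{kernel}), $\nu$ and the $\mu_j$ lie in $\F_0^*$. The $\mu_j$ are not all zero, as $D_y$ does not fix $e'$. After scaling, they all lie in $V^*$ and one of them is a unit.

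Put $\zeta=\sum\mu_j\zeta_j$. Then $\zeta$ preserves $R^*$, and $\zeta+(\nu+\zeta\Phi)D_y$ fixes $e'$. Choose a representative $w$ of $e'$ in the model $N$. There is a linear form $\ell$ with coefficients in $N$ which vanishes on $\Tan(w/e')$ but not on $D_yw$. Then
$$\nu+\zeta\Phi=-\ell(\zeta w)/\ell(D_yw).$$
The $\calL$-derivation $D_y$ maps $M$ and $c$ into $N$, so preserves $N$. Hence the denominator lies in $N^\times$. By Lemma~\ref{regular} it is a unit of $R^*$, and the numerator lies in $R^*$. So every non-constant monomial has its coefficient in $\zeta\Phi$ in $V^*$.

This contradicts (\ref{pole}). In the first case, take $i$ least such that $\mu_i$ is a unit, and put $\mu_0=0$. The coefficient of $x_{i-1}x_i^q$ in $\zeta\Phi$ is
$$(\mu_{i-1}+q\mu_i)\,\varpi^qa_1/(q\,s^{i-1}\epsilon).$$
In the second case, take $j$ with $\mu_j$ a unit. The coefficient of $(x_0x_1^q)^j$ is $\mu_j\varpi^{jq}/(jq\,\epsilon)$. Each of these is a unit of $V^*$ divided by $\epsilon$. This proves the claim.

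\medskip

If $e'$ were an $\calL_0$-imaginary, the $\calL_0$-derivations fixing it would have finite codimension, contrary to the claim for large $r$. This proves (a). The $\calL$-derivations $D_y,D_1^\natural,\ldots,D_n^\natural$ kill $M$. So by the claim and Lemma~\ref{fix}, $\dim(e'/m)\geq n+1$ for every finite tuple $m$ from $M$. This proves (b).

For (c), choose $m$ from $M$ with $e'\in\acl(m,e)$, and suppose that $s\notin\acl(e')$. By Lemma~\ref{move} there is an $\calL$-derivation $\xi$ of $\F^*$ which fixes $e'$, with $\xi s=1$ and $\xi m\in\dcl(s,m,e')$. Then $\partial(\xi m)=0$. So $[\xi,\partial]$ kills $m$ and $s$, and it fixes $e'$. On $(m,c)$ it agrees with a linear combination of $D_0,\ldots,D_n,D_y$, which also fixes $e'$, as $e'\in\acl(m,c)$. The span of these derivations has basis $\partial,D_y,D_1^\natural,\ldots,D_n^\natural$. By the claim, the combination is $h\partial$ for some $h\in\F^*$.

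Put $u_i=\xi(x_i)/x_i$. Evaluating on $x_0$ and $x_1$ gives
$$-\partial u_0=h,\qquad1-\partial u_1=hs .$$
Thus $\partial(u_1-su_0)=1$, contrary to (\ref{kernel}). \hfill$\Box$

\section{The positive characteristic case.}

We are now in case (A), in characteristic $p>0$. We may assume that $\calL_0$ is admissible. For $i=0,\ldots,n$ in turn, let $\calL_i=\calL_0\cup\{\phi_0,\ldots,\phi_{i-1}\}$, choose an $\calL_i$-independent sequence $(a_{ij})_{j\geq0}$ as in Lemma~\ref{admissible}(ii), and put
$$\phi_i(\rho)=\sum_{j\geq0}a_{ij}\rho^{p^j}.$$
Each $\phi_i$ is an analytic function of $\calL$, and defines an additive map $\Oo\to\Oo$.

\begin{lemma}\label{indep}
Let $M_1$ be a model and $\rho\in\Oo\setminus M_1$. Then $\rho,\phi_0(\rho),\ldots,\phi_n(\rho)$ are $\calL_0$-independent over $M_1$.
\end{lemma}

\begin{proof}
It suffices to show that $\phi_i(\rho)$ is not $\calL_i$-algebraic over $M_1,\rho$. Suppose that $(\rho,\phi_i(\rho))$ lies in a set $Z\subset K^2$ with fibres of size at most $l$, which is $\calL_i$-definable over a finite tuple $m$ from $M_1$. As $\rho\notin M_1$, the set $Z$ contains the graph of $\phi_i$ near $\rho$. By additivity, $Z'=Z-(\rho,\phi_i(\rho))$ contains the graph near $0$.

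Let $A$ be the $\calL_i$-algebraic closure of $m,\rho$. We show by induction on $j$ that $a_{ij}\in A$. Consider the set of $a\in K$ such that the distance from $\sum_{j'<j}a_{ij'}h^{p^{j'}}+ah^{p^j}$ to the fibre $Z'_h$ is $o(|h|^{p^j})$ as $h\to0$. This set is $\calL_i$-definable over $A$, has at most $l$ elements, and contains $a_{ij}$. So $A$, which has finite $\calL_i$-dimension, contains an infinite $\calL_i$-independent sequence. This is impossible.
\end{proof}

For $s\in\Oo^n$ put $\psi_s=\phi_0+s_1\phi_1+\cdots+s_n\phi_n$. Let $Y$ be the set of orbits of the action of $(\Oo,+)$ on $X:=\Oo^n\times K^2$ given by
$$\rho*(s,x,y)=(s,\;x+\rho,\;y+\psi_s(\rho)).$$

Given $M$, let $M'\succeq M$ be $|M|^+$-saturated, with strongly $|M|^+$-homogeneous $\calL_0$-reduct. Choose $s\in\Oo(M')^n$ independent over $M$. Let $\LL=M'((x^{-1}))((y^{-1}))$ be the field of iterated Laurent series, viewed inside the Hahn field over $M'$ with exponents in $\Q^2$. Let $N$ be its field-theoretic algebraic closure there. By Fact~\ref{models}, $N$ is an elementary extension of $M'$, and we embed it in $\Uu$. The tuple $c=(s,x,y)$ is independent over $M$. Let $e\in Y$ be its orbit, so $y\in\dcl(s,x,e)$.

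For $b\in(M')^2$, the substitution $(x,y)\mapsto(x,y)+b$ defines an automorphism of $\LL$ over $M'$. It preserves leading terms and infinite sums, so it preserves the valuation and the analytic functions. By quantifier elimination it is elementary, so extends to an $\calL$-automorphism of $N$. We say that any such automorphism \emph{lies over} $b$. Let $\Sigma$ be the group of those which lie over $(\rho,\psi_s(\rho))$ for some $\rho=\rho(\sigma)\in\Oo(M')$. It fixes $M'$ and $e$. The homomorphism $\rho:\Sigma\to\Oo(M')$ is surjective. So on any subgroup of finite index, $\rho$ takes more than $|M|$ values.

\begin{lemma}\label{vertical}
Let $e'\in\acl(M,e)$ be an $\calL_0$-imaginary. Then for infinitely many $b\in M'$, some automorphism lying over $(0,b)$ fixes $e'$.
\end{lemma}

\begin{proof}
Choose a representative $w$ of $e'$ in $N$. Let $M_1\preceq M'$ have cardinality $|M|$, and contain $s$ and the countably many coefficients of the Hahn series in $w$. The stabiliser of $e'$ has finite index in $\Sigma$, so it contains some $\sigma$ with $\rho=\rho(\sigma)\notin M_1$. By Lemma~\ref{indep}, $\psi_s(\rho)$ has infinitely many images under the $\calL_0$-automorphisms $\theta$ of $M'$ which fix $M_1$ and $\rho$.

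Let such a $\theta$ act on Hahn series through their coefficients. It preserves $\LL$ and $N$, and fixes $w$. It is an $\calL_0$-automorphism of $N$, by Taylor's formula, since $\calL_0$ is closed under Hasse derivatives. So $\theta\sigma\theta^{-1}$ is an $\calL_0$-automorphism fixing $e'$. On $\LL$ it agrees with an $\calL$-automorphism $\sigma_\theta$ lying over $(\rho,\theta\psi_s(\rho))$. Then $\sigma_\theta^{-1}\theta\sigma\theta^{-1}$ takes $w$ to one of its finitely many field conjugates over $\LL$, and takes $e'$ to $\sigma_\theta^{-1}(e')$. Hence $\sigma_\theta^{-1}(e')$ has only finitely many possible values. One value is taken on an infinite set of $\theta$ with distinct $\theta\psi_s(\rho)$. For $\theta,\theta'$ in this set, the automorphisms $\sigma_\theta\sigma_{\theta'}^{-1}$ are as required.
\end{proof}

\noindent
{\bf Proof of Proposition~\ref{key} in positive characteristic.}
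Let $e'$ satisfy (\ref{sees}). The automorphisms in Lemma~\ref{vertical} fix $M,s,x,e'$ and give $y$ infinitely many images, so (a) holds. As $\dim(s/M)=n$, (b) will follow from (c).

Suppose then that $s_i\notin\acl(e')$. Let $m$ consist of $s$ and finitely many elements of $M$, with $e'\in\acl(m,e)$ and $y\in\acl(m,x,e')$. The first of these is witnessed by a formula $\chi(m,x,y,e')$ which always has finitely many solutions in the last variable, and which is invariant under the action of $\Oo$ on the variables $(s,x,y)$. If $\chi(m,x,y'',e')$ holds, then $y\in\acl(m,x,y'')$, so $y''\in\acl(m,x,y)$ by exchange. Thus $\chi(m,x,K,e')$ is finite.

Let $m_1$ be a basis of $m$ over $e'$ which contains $s_i$. The stabiliser of $e'$ in $\Sigma$ gives $x$ infinitely many images, so $x\notin\acl(m,e')$. Hence $(m_1,x)$ is independent over $e'$, and is an interior point of every $e'$-definable set containing it. Work in the model $N((\tau^\Q))$, on which $\Sigma$ acts through the coefficients. Let $m_1'$ be obtained from $m_1$ on replacing $s_i$ by $s_i+\tau$. Then $(m_1',x)$ and $(m_1,x)$ have the same type over $e'$. So $m_1'$ extends to a tuple $m'\in\acl(m_1',e')$ such that $(m',x)$ and $(m,x)$ have the same type over $e'$. Let $s'$ be the part of $m'$ corresponding to $s$. The set $Z$ of solutions of $\chi(m',x,\cdot,e')$ is finite and non-empty.

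The stabiliser of $(e',m')$ has finite index in $\Sigma$. By the invariance of $\chi$, it acts on $Z$ by $y'\mapsto\sigma(y')-\psi_{s'}(\rho(\sigma))$. Fix $y'\in Z$. Then there is a subgroup $\Sigma'$ of finite index in $\Sigma$ with
$$\sigma(y')-y'=\psi_{s'}(\rho(\sigma))\qquad(\sigma\in\Sigma').$$
Let $u,u_1,\ldots,u_n\in N$ be the coefficients of $\tau^1$ in $y',s_1',\ldots,s_n'$. Then $u_i=1$, and
\begin{equation}\label{cocycle}
\sigma(u)-u=\sum_{l=1}^nu_l\,\phi_l(\rho(\sigma))\qquad(\sigma\in\Sigma').
\end{equation}

Let $f$ be the minimal polynomial of $u$ over $\LL$. Choose $M_1\preceq M'$ of cardinality $|M|$, containing $s$, such that $u$, the $u_l$ and the coefficients of $f$ are series over $M_1$. Choose $\sigma\in\Sigma'$ with $\rho=\rho(\sigma)\notin M_1$, and let $F$ be the field-theoretic algebraic closure of $M_1(\rho,\psi_s(\rho))$. The coefficients of $\sigma(f)$ are series over $F$. So is its root $\sigma(u)$, since the Hahn field over $F$ is algebraically closed. Taking constant terms in (\ref{cocycle}), we find that a non-trivial $M_1$-linear combination of $\phi_1(\rho),\ldots,\phi_n(\rho)$ lies in $F$. But by Lemma~\ref{indep}, the elements $\rho,\psi_s(\rho),\phi_1(\rho),\ldots,\phi_n(\rho)$ are algebraically independent over $M_1$. This contradiction proves (c), and completes the proof of Theorem~\ref{main}. \hfill$\Box$

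\section{Sorts of dimension zero -- proof of Theorem~\ref{zero}.}

Choose an admissible $\calL_0$ of cardinality less than $\kappa$ in which the sorts of $\calS$ are defined. Let $X$ and $Y$ be as in Section 3 or 4, with $n=1$. For non-zero $\tau\in\M$, the action on $X$ preserves congruence modulo $\tau\Oo$. So the relation `$c'$ is congruent modulo $\tau\Oo$ to a point of the orbit of $c$' is an equivalence relation on $X$, whose classes have interior. Let $Y_0$ be the sort of pairs consisting of $v(\tau)$ and such a class. It has dimension $0$.

Suppose that $Y_0$ is almost coded in $\calS$ over a small model $M$. Take $c$ and $e$ as before, and write $e_\tau$ for the element of $Y_0$ determined by $\tau$ and $c$.

\medskip
\noindent
{\em Case 1.} $K$ has positive characteristic. Take $\tau=x^{-1}$. As $v(x)$ is constant on the orbit, $e_\tau\in\dcl(e)$. By assumption $e_\tau$ is interalgebraic over $M$ with an $\calL_0$-imaginary $e'$. As $\tau$ is infinitesimal over $M'$, automorphisms lying over distinct pairs $(0,b)$ give distinct images of $e_\tau$. This contradicts Lemma~\ref{vertical}.

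\medskip
\noindent
{\em Case 2.} $K$ has characteristic zero. Let $P=\bigcup_mK((\tau^{1/m}))$ be the field of Puiseux series. It is relatively algebraically closed in $K((\tau^\Q))$, so is an elementary extension of $\Uu$ by Fact~\ref{models}. The group $\Aut(\Uu/M)$ acts on $P$ through the coefficients. Taking constant terms, we see that an element of this group fixes $e_\tau$ if and only if it fixes $e$. Any field element algebraic over $M,e_\tau$ lies in $M$, as $\dim Y_0=0$. So $e_\tau$ is interalgebraic over $M$ with an element $e_0$ of a sort $W/E$ of dimension $0$, defined in $\calL_0$.

Let the class $e_0$ have dimension $r$. The union of the $E$-classes of dimension $r$ is $\calL_0$-definable, and has dimension $r$. So it is a finite union of $\calL_0$-definable pieces, each with a finite-to-one coordinate projection to $r$-space. The class $e_0$ meets one piece in a set whose projection has interior, and so contains a tuple of finite Puiseux series. Thus $e_0$ has a representative $w$ in $P$ which is $\calL_0$-algebraic over $K,\tau$. A long enough truncation distinguishes $w$ from its conjugates. Hence $w=f(b,\tau^{1/m})$ for some $m$, some tuple $b$ from $K$, and some $\calL_0$-definable function $f$ with values in $W$.

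For tuples from $K$, put $b_1\approx b_2$ if $f(b_1,\tau^{1/m})\,E\,f(b_2,\tau^{1/m})$. This equivalence relation is $\calL_0$-definable. Indeed, by Fact~\ref{tame} and compactness there is $l$ such that it holds exactly when $f(b_1,t)\,E\,f(b_2,t)$ for all sufficiently small non-zero $l^{th}$ powers $t$. Let $e'$ be the $\approx$-class of $b$. An element of $\Aut(\Uu/M)$ fixes $e'$ if and only if it fixes $e_0$. So the stabilisers of $e$ and $e'$ are commensurable, and $e,e'$ are interalgebraic over $M$. Thus the $\calL_0$-imaginary $e'$ satisfies (\ref{sees}), contrary to Proposition~\ref{key}(a). \hfill$\Box$

\section{The real closed case -- proof of Theorem~\ref{omin}.}

Let $\Uu\models T_{\con}$, and let $\bar\calL$ be the language of $\bar\R$. By \cite{DL}, $T_{\con}$ is weakly o-minimal, and any $\bar\calL$-elementary substructure on which $v$ is non-trivial is an elementary submodel. Also $\cl A$ may be computed in $\bar\calL$, and definable functions are piecewise $\bar\calL$-definable (see also \cite[Lemma 3.1]{HHM}). So Fact~\ref{tame} holds for $T_{\con}$, and with it Lemmas~\ref{der}(i),(ii), \ref{fix} and \ref{move}. Derivations below are understood in the sense of those lemmas.

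\medskip
\noindent
{\bf Proof of Theorem~\ref{omin}(i).}
By the argument of Section 2, it suffices to prove Proposition~\ref{key} without (a). Let $Y$ be the set of orbits of the action of $(1+\M)^{n+1}$ on $K^n\times(K^{>0})^{n+1}\times K$ given by
$$u*(s,x,y)=\Bigl(s,\;u_0x_0,\ldots,u_nx_n,\;y+\sum_{i=0}^ns_i\log u_i\Bigr),$$
where $s=(s_1,\ldots,s_n)$ and $s_0:=1$. Given $M$, choose $(s,y)$ independent over $M$, and put $B=\cl{M,s,y}$. Choose each $x_i>0$ infinitesimal over $\cl{B,x_0,\ldots,x_{i-1}}$, and put $N=\cl{B,x}$. Let $e$ be the orbit of $c=(s,x,y)$. On $N$ we have the partial derivatives over $M$ with respect to the coordinates of $c$. Put $D_i=x_i\,\partial/\partial x_i$ and $\partial_i=D_i+s_i\,\partial/\partial y$. The $\partial_i$ fix $e$. Let $Q\subseteq\R$ be the field of exponents of $\bar\R$; its elements are $\emptyset$-definable.

\medskip

{\em Claim.} Let $\theta_0,\ldots,\theta_n\in B$ be linearly independent over $Q$, and put $D=\sum\theta_iD_i$. If $u\in N\setminus B$, then $Du\notin B$.

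{\em Proof of Claim.} By Miller's asymptotics for polynomially bounded structures \cite{Mi2}, applied to one variable at a time, each element of $N^\times$ has the form $bx^\alpha(1+\eta)$, with $b\in B^\times$, $\alpha\in Q^{n+1}$, and $\eta$ infinitesimal over $B$. The same induction shows that multiplying $x_i$ by any element of $[1,2]$ does not change the type of $x$ over $B$.

Write $\eta=h(x)$, with $h$ an $\bar\calL$-definable function over $B$. Then $h$ is $C^1$ and infinitesimal over $B$ along the segment just described. By the mean value theorem, $x_i\,\partial h/\partial x_i$ is infinitesimal over $B$ at some point of the segment, and hence at $x$. So $D\eta$ is infinitesimal over $B$. After subtracting an element of $B$ we have $u=bx^\alpha(1+\eta)$ with $\alpha\neq0$. Then $Du/bx^\alpha$ is infinitesimally close to $\sum\theta_i\alpha_i\in B^\times$, which gives the claim.

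\medskip

Let $e'$ satisfy (\ref{sees}), with $e'\in\acl(m,e)$ for a tuple $m$ from $M$. The $\partial_i$ fix $e'$, and $\partial/\partial y$ does not. Again (b) follows from (c), so suppose that $s_j\notin\acl(e')$. By Lemma~\ref{move}, some derivation $\xi$ of $N$ fixes $e'$, has $\xi s_j=1$, and is such that every $\partial_i$ kills $\xi m$ and $\xi s$. Subtracting an $N$-linear combination of the $\partial_i$, we may suppose that $\xi x=0$. Put $u=\xi y$ and $\mu_i=\xi s_i$, so $\mu_0=0$. Then $[\partial_i,\xi]$ fixes $e'$, kills $m,s,x$, and takes $y$ to $\partial_iu-\mu_i$. As $\partial/\partial y$ does not fix $e'$, we have $\partial_iu=\mu_i$ for all $i$.

As $M$ is non-archimedean, it contains elements $\theta_1,\ldots,\theta_n$ which are linearly independent over $Q$. Doubling $\theta_j$ if necessary, we have $\sum_{i\geq1}\theta_i\mu_i\neq0$. Put $\theta_0=-\sum_{i\geq1}\theta_is_i$, which is not in $M$. The claim applies to $D=\sum\theta_iD_i=\sum\theta_i\partial_i$. As $D\mu_i=0$, each $\mu_i$ lies in $B$. So $Du=\sum\theta_i\mu_i$ is a non-zero element of $B$. By the claim $u\in B$, and then $Du=0$, a contradiction. \hfill$\Box$

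\medskip

When exponentiation is definable, these examples are coded by logarithms, and we use a coarsening of the valuation instead. The next lemma adapts the unary codes of \cite{HHM06}.

\begin{lemma}\label{unary}
Suppose that $\bar\R$ defines $\exp$. Every tuple from the geometric sorts is interdefinable with a sequence $g_1,\ldots,g_r$ of imaginaries in which each $g_i$ lies in a set definable over $g_1,\ldots,g_{i-1}$ that embeds, definably with parameters, in $K$, $K/\Oo$ or $K/\M$.
\end{lemma}

\begin{proof}
The map $\log|\cdot|$ identifies the value group with $K/\Oo$. Let $0=W_0\subset\cdots\subset W_m=K^m$ be the standard flag. For a lattice $\Lambda$ and $i\leq j$, let $\Lambda_{ij}$ be the image of $\Lambda\cap W_j$ in $W_j/W_{i-1}$. List these lattices in order of increasing $j-i$. The $\Lambda_{ii}$ are coded in the value group. For $i<j$, fix a triangular basis $b_i,\ldots,b_j$ of $\Lambda_{ij}$. The lattices inducing the same $\Lambda_{i,j-1}$ and $\Lambda_{i+1,j}$ are those with a basis $b_i,\ldots,b_{j-1},b_j+ab_i$, so are parametrised by $a\in K/\Oo$. Finally, an element of $\Lambda/\M\Lambda$ is determined by its images modulo the terms of the induced flag. Given the preceding one, each image ranges over a torsor of a line over the residue field, and the residue field is a subset of $K/\M$.
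\end{proof}

\noindent
{\bf Proof of Theorem~\ref{omin}(ii).}
The geometric sorts have dimension at most $1$. So by (i) and Miller's dichotomy \cite{Mi1} we may assume that $\exp$ is definable. For $t>\Oo$ let
$$\Oo_t=\{a\in K:\log(1+|a|)\in t\Oo\}.$$
This is a proper convex subring of $K$ which contains $\exp(t)$. Let $Y$ be the sort of pairs $(t,a+\Oo_t)$, and suppose that it is almost coded in the geometric sorts over a small model $B$. Fix $t\in B$ with $t>\Oo$, and $e\in K/\Oo_t$ not algebraic over $B$. Then $e$ is interalgebraic over $B$ with a sequence $g_1,\ldots,g_r$ as in Lemma~\ref{unary}.

Take $i$ least with $e\in\acl(B,g_1,\ldots,g_i)$. Choose a model $B'\supseteq B$ over which $g_1,\ldots,g_{i-1}$ are definable and $e$ is not algebraic. Then $e$ is interalgebraic over $B'$ with an element of $K/I$, where $I$ is $0$, $\Oo$ or $\M$. Both quotients are linearly ordered, so the two elements are interdefinable over $B'$. Thus there is a $B'$-definable injection from an infinite subset of $K/\Oo_t$ to $K/I$.

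As $\cl{B',a}$ is a model for each $a\in K$, compactness shows that this injection is induced piecewise by $\bar\calL$-definable functions. By weak o-minimality and the monotonicity theorem, there are a convex union $U$ of infinitely many cosets of $\Oo_t$, and an $\bar\calL$-definable function $f$, such that $f$ is $C^1$ on $U$, both $f$ and $f'$ are monotone on $U$, and
$$f(a)-f(a')\in I\iff a-a'\in\Oo_t\qquad(a,a'\in U).$$
Choose $b\in U$ whose coset is neither first nor last in $U$. If $h>0$ and $b\pm h\in U$, then $|f'(b)h|$ lies between $|f(b+h)-f(b)|$ and $|f(b)-f(b-h)|$. So for such $h$ we have $f'(b)h\in I$ if and only if $h\in\Oo_t$. These $h$ include all positive elements of $\Oo_t$, and some larger ones. Hence $f'(b)\neq0$ and $I=f'(b)\Oo_t$. But then $I$ is non-zero and closed under multiplication by $\exp(t)\notin\Oo$, which is false for each of $0$, $\Oo$ and $\M$. \hfill$\Box$

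\end{document}
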